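\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{result}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\Zb}{\overline Z}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Selfdual spaces and arbitrary conformal submersions]
{Complex structures, selfdual spaces\\ and arbitrary conformal submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a conformal $4$-manifold with a conformal vector field, Calderbank and
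Pedersen identified the invariant antiselfdual complex structures with the
shear-free geodesic congruences on the quotient, which is Einstein-Weyl when
the $4$-manifold is selfdual. Calderbank extended this to conformal
submersions satisfying an additional selfduality condition. We remove that
condition, and classify locally the selfdual spaces with an invariant complex
structure for which it fails. There are four explicit families. Two are
elementary, and the others are built from holomorphic curves in the complex
$3$-quadric and from solutions of the $B_2$ Toda system. It follows that the
condition is automatic if the fibres are compact and the space is not
conformally flat. We also determine the scalar-flat K\"ahler members of the
four families.
\end{abstract}
\maketitle

\section{Introduction}

Many explicit selfdual $4$-manifolds are fibred by curves over a
$3$-manifold. The basic reason is a theorem of Jones and Tod~\cite{JT}: the
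quotient of a selfdual space $M$ by a conformal vector field is an
Einstein-Weyl space $B$, from which $M$ is recovered by solving a linear
equation. Calderbank and Pedersen~\cite{CP} brought complex structures into
this picture. They proved that the invariant antiselfdual complex structures
on $M$ are given by the shear-free geodesic congruences on $B$, a result which
contains the constructions of scalar-flat K\"ahler and hypercomplex
structures in~\cite{LeBrun2,GT}.

A symmetry is more than one needs in order to form the quotient. For $B$ to
inherit a conformal structure, it is enough that the fibres be shear-free, in
other words that $\pi\colon M\to B$ be a conformal submersion. Each point $m$
of $M$ then determines a Weyl connection $D^m$ at the point $\pi(m)$, but this
connection may vary as $m$ moves along a fibre. When it does not, the
submersion is called \emph{selfdual}. Calderbank~\cite[Theorems I and II]{Cal}
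extended both of the above results to selfdual conformal submersions. Pantilie
and Wood~\cite{PW} showed that these are exactly the twistorial maps from $M$
to $B$, and they have been studied further in connection with harmonic
morphisms~\cite{LP,PW}. As far as we know, this is the greatest generality in
which the correspondence has been developed.

Selfduality of $\pi$ is a differential equation quite separate from
selfduality of $M$, and our purpose is to do without it. The results may be
summarised as follows.

\begin{result}
Let $\pi\colon M\to B$ be any conformal submersion, with connected fibres,
from an oriented conformal $4$-manifold onto an oriented conformal
$3$-manifold. Then the invariant antiselfdual complex structures on $M$
correspond to the shear-free congruences on $B$ which are geodesic for every
$D^m$.

Suppose that $M$ is selfdual and carries such a complex structure. Then near
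each point of a dense open subset of $M$, either $\pi$ is selfdual and $B$ is
Einstein-Weyl, or the geometry is given explicitly by one of the following:
\begin{enumerate}
\item a family of parallel curves on a surface of constant curvature;
\item a solution of a first order linear ordinary differential equation, with
$B$ a Berger sphere or one of its Heisenberg and $\mathrm{SL}(2,\R)$
analogues;
\item a holomorphic curve in the complex quadric of dimension three;
\item a solution of the two dimensional Toda system of type $B_2$.
\end{enumerate}
All four families occur with $\pi$ nowhere selfdual. However, if the fibres
are compact and $M$ is connected and not conformally flat, then $\pi$ is
selfdual everywhere.
\end{result}

The first assertion is Theorem~\ref{corr}. It is proved in section~\ref{sub}
by a short computation, which also covers complex structures that are not
invariant. The methods of that section are close to those of~\cite{Cal,CP},
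and the substance of the paper lies in the classification.

The idea behind the classification is explained in section~\ref{ric}. The Weyl
connections making a given congruence geodesic form an affine line at each
point of $B$. Where $\pi$ is not selfdual, the position of $D^m$ on this line
is a coordinate on the fibre. In this coordinate, selfduality of $M$ forces
the horizontal distribution to be a Riccati connection determined by the
congruence. Only one function $\Phi$ remains to be found, and it satisfies an
overdetermined linear system.

In section~\ref{fam} we construct four families of solutions of this system.
The third depends on two holomorphic functions of one variable: it attaches a
selfdual Hermitian surface to every twisting shear-free congruence of circles
in $S^3$, the Hopf fibration giving the complex hyperbolic plane. The fourth
contains examples written down from an arbitrary holomorphic function, by way
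of Legendrian curves in $\C P^3$. In section~\ref{cla} we prove that there are
no other solutions (Theorem~\ref{main}). The last section treats compact
fibres, and also picks out the scalar-flat K\"ahler metrics, complementing
their description in~\cite[Theorem V]{Cal} for selfdual submersions.

Two questions are left aside. We do not classify conformal submersions which
have no invariant complex structure. Also, what we classify is the conformal
structure together with the submersion and the complex structure, and we have
not determined when two of the underlying conformal manifolds are isomorphic.

\section{Conformal submersions and complex structures}\label{sub}

All data are smooth and all conformal structures are positive definite. Let
$\pi\colon M\to B$ be a conformal submersion, with connected fibres, from an
oriented $4$-manifold onto an oriented $3$-manifold. Each compatible metric
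$g$ on $B$ determines a compatible metric
$$g_M=\theta^2+\pi^*g$$
on $M$, where the $1$-form $\theta$ annihilates the horizontal distribution
and $\theta\wedge\vol_g$ is positive. Let $\xi$ be the vertical vector field
with $\theta(\xi)=1$.

We regard horizontal tensors as sections of bundles pulled back from $B$. Such
a section has a derivative along $\xi$, denoted by a dot, which vanishes iff
the section is basic. It also has a horizontal derivative $\nabla$, induced by
the Levi-Civita connection of $g$. With $*$ the star operator of $g$ (so that
$*e^1=e^2\wedge e^3$), define horizontal $1$-forms $\nu,\beta,\omega$ by
\begin{equation}\label{dtheta}
d\theta=\theta\wedge\nu+{*\beta},\qquad\omega=\nu-\beta.
\end{equation}
For a $1$-form $\gamma$, we write $\nabla+\gamma$ for the Weyl connection
$\nabla_XY+\gamma(X)Y+\gamma(Y)X-\ip{X,Y}\gamma^\sharp$. Replacing $g$ by
$e^{2f}g$ replaces $\nabla$ by $\nabla+df$ and $\omega$ by $\omega-df$.
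Therefore $D^m=\nabla+\omega_m$ is a well defined Weyl connection at the point
$\pi(m)$.

\begin{defn}\cite{Cal}
The conformal submersion $\pi$ is \emph{selfdual} iff $\dot\omega=0$, so that
the $D^m$ define a single Weyl connection $D^B$ on $B$.
\end{defn}

Differentiating~\eqref{dtheta} gives $d\nu=\theta\wedge\dot\nu+{*\dot\beta}$,
so it is equivalent to require that the $2$-form $d\nu$ be selfdual. If the
fibres are generated by a conformal vector field, we may choose $g$ so that
this field is $\xi$. Then $\nu=0$, $\beta$ is basic, and $D^B$ is the
Jones-Tod Weyl structure of~\cite{CP}.

For any horizontal $1$-form $\gamma$, basic or not, put
$$E(\gamma)=\sym_0(\Ric^g-\nabla\gamma+\gamma\otimes\gamma),$$
where $\sym_0$ is the symmetric trace-free part. For basic $\gamma$, the
equation $E(\gamma)=0$ says that $\nabla+\gamma$ is Einstein-Weyl.

\begin{prop}\label{weyl}\textup{(cf.~\cite{Cal,JT})}
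For any conformal submersion, $W^-=0$ iff $E(\omega)=0$, and $W^+=0$ iff
$E(\omega+2\beta)=0$.
\end{prop}
\begin{proof}
Let $e^1,e^2,e^3$ be an oriented orthonormal coframe on $B$, with
$de^i=-\Gamma_{ij}\wedge e^j$, and let $e^0=\theta$. The connection forms of
$g_M$ are
$$\Theta_{0i}=-\nu_i\theta+\tfrac12\epsilon_{ijk}\beta_ke^j,\qquad
\Theta_{ij}=\Gamma_{ij}-\tfrac12\epsilon_{ijk}\beta_k\theta.$$
With $v=\omega+\frac12\beta$, the connection on antiselfdual $2$-forms is
thus given by
$$A^k=\tfrac12\epsilon_{kij}\Theta_{ij}-\Theta_{0k}
=\tfrac12\epsilon_{kij}\Gamma_{ij}+v_k\theta-\tfrac12\epsilon_{kjl}\beta_le^j.$$
Its curvature is $F^k=dA^k-\frac12\epsilon_{kij}A^i\wedge A^j$, and $W^-$ is a
nonzero constant multiple of the symmetric trace-free part of the matrix
$\frac12\epsilon_{lij}F^k(e_i,e_j)-F^k(\xi,e_l)$. We evaluate this matrix at a
point where $\Gamma_{ij}=0$, discarding skew and trace terms. The exterior
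derivatives of the three summands of $A^k$ contribute $-\Ric^g$,
$\nabla v-v\otimes\omega$ and $-\frac12\nabla\beta$. The quadratic term
contributes $\frac12v\otimes\beta-\frac14\beta\otimes\beta$. The total is
$-E(\omega)$. Reversing the orientation of $M$ changes the signs of $\theta$
and $\beta$ and fixes $\nu$, which gives the second statement.
\end{proof}

An antiselfdual almost complex structure $J$ on $M$ is determined by the unit
horizontal vector field $T=J\xi$, which is arbitrary. We denote the dual
$1$-form by $\chi$. We say that $J$ is \emph{invariant} iff $T$ is basic, in
which case $T$ (or $\chi$) is a congruence on $B$. For the quotient by a
conformal vector field $K$, this means that $\mathcal L_KJ=0$.

Complete $T$ to an oriented orthonormal frame $e_1,e_2,T$ and put
$Z=\frac12(e_1-ie_2)$. A congruence on $B$ is shear-free iff
$\ip{\nabla_ZT,Z}=0$, and it is geodesic for $\nabla+\gamma$ iff
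$\ip{\nabla_TT,Z}=\gamma(Z)$.

\begin{thm}\label{corr}
Let $\pi$ be any conformal submersion. An antiselfdual almost complex
structure $J$ on $M$ is integrable iff
\begin{equation}\label{integ}
\ip{\nabla_ZT,Z}=0,\qquad\ip{\nabla_TT,Z}-\omega(Z)=i\ip{\dot T,Z}.
\end{equation}
In particular $J\mapsto J\xi$ is a bijection from the invariant antiselfdual
complex structures to the shear-free congruences on $B$ which are geodesic for
every $D^m$. At a point where $\dot\omega\neq0$, any two invariant
antiselfdual complex structures agree up to sign.
\end{thm}
\begin{proof}
The vectors of type $(0,1)$ are spanned by $\xi+iT$ and $Z$, and the forms of
type $(1,0)$ by $\theta+i\chi$ and $Z^\flat$. Since
$({*\beta})(T,Z)=i\beta(Z)$, we have
\begin{align*}
dZ^\flat(\xi+iT,Z)&=i\ip{\nabla_ZT,Z},\\
d(\theta+i\chi)(\xi+iT,Z)&=\nu(Z)-\beta(Z)+i\ip{\dot T,Z}-\ip{\nabla_TT,Z}.
\end{align*}
This proves~\eqref{integ}, and setting $\dot T=0$ gives the bijection. In the
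invariant case we may take $Z$ basic. Then $\dot\omega(Z)=0$, so $\dot\omega$
is a multiple of $\chi$.
\end{proof}

For selfdual $\pi$, the bijection is that of~\cite{Cal,CP}.

\section{Shear-free congruences and a Riccati connection}\label{ric}

We now work locally, with a fixed shear-free congruence on $B$. The space of
curves of the congruence is a Riemann surface. A holomorphic coordinate
$w=x+iy$ on this surface singles out the compatible metric
$$g=|dw|^2+\chi^2,$$
with $dx\wedge dy\wedge\chi$ positive. Let $Z,\Zb,T$ be the frame dual to
$dw,d\bar w,\chi$, and write
$$d\chi=\chi\wedge\alpha+2\kappa\,dx\wedge dy,\qquad
\alpha=a\,dw+\bar a\,d\bar w.$$
Thus $\alpha$ is the acceleration and $\kappa$ is the twist of the congruence,
and
$$[T,Z]=-aT,\qquad[Z,\Zb]=-i\kappa T.$$
We use the abbreviations
\begin{gather*}
Z_n=Z-na,\qquad\Zb_n=\Zb-n\bar a,\qquad\phi=Ta,\qquad
\delta=2(Z\bar a+\Zb a),\\
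\rho_0=4\kappa^2+\delta,\qquad\rho_1=2iZ_1\kappa-\phi.
\end{gather*}
The Jacobi identity, its derivative along $T$, and the formula for $[T,Z]$
give
\begin{equation}\label{ids}
Z\bar a-\Zb a=iT\kappa,\quad Z_1\bar\phi-\Zb_1\phi=iT^2\kappa,\quad
TZ_1\kappa=Z_2T\kappa-\phi\kappa.
\end{equation}
The Levi-Civita connection is
\begin{gather*}
\nabla_TT=\alpha^\sharp,\qquad\nabla_ZT=i\kappa Z,\qquad
\nabla_TZ=i\kappa Z-aT,\\
\nabla_ZZ=0,\qquad\nabla_Z\Zb=-\tfrac i2\kappa T,
\end{gather*}
and so the Ricci tensor has components
\begin{equation}\label{ricci}
\begin{aligned}
\Ric(Z,Z)&=Za-a^2,&\Ric(Z,\Zb)&=\tfrac14\delta-|a|^2-\kappa^2,\\
\Ric(T,Z)&=iZ_2\kappa,&\Ric(T,T)&=\delta-4|a|^2+2\kappa^2.
\end{aligned}
\end{equation}

By Theorem~\ref{corr}, the congruence defines a complex structure on $M$ iff
$$\omega=\alpha+t\chi$$
for some function $t$ on $M$. The submersion is then selfdual iff $t$ is
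basic. The K\"ahler form $\Omega=\theta\wedge\chi-dx\wedge dy$ satisfies
\begin{equation}\label{lee}
d\Omega=-2\vartheta\wedge\Omega,\qquad
\vartheta=\alpha+\tfrac12\beta-\kappa\theta,
\end{equation}
as one sees from~\eqref{dtheta} and $\nu(Z)=a+\beta(Z)$. This extends the
formula of~\cite{CP} for the K\"ahler-Weyl connection. From now on, horizontal
lifts are marked by a hat.

\begin{prop}
If $\omega=\alpha+t\chi$, then $M$ is selfdual iff
\begin{equation}\label{riccati}
\hat Tt=t^2+\rho_0,\qquad\hat Zt=at+\rho_1.
\end{equation}
\end{prop}
\begin{proof}
We have
\begin{gather*}
(\nabla_Z\omega)(Z)=Za,\qquad(\nabla_Z\omega)(\Zb)=Z\bar a+\tfrac i2\kappa t,
\qquad(\nabla_T\omega)(T)=\hat Tt-4|a|^2,\\
(\nabla_Z\omega)(T)=\hat Zt-i\kappa a,\qquad
(\nabla_T\omega)(Z)=\phi-i\kappa a+at.
\end{gather*}
By~\eqref{ricci}, the symmetric part $N$ of
$\Ric-\nabla\omega+\omega\otimes\omega$ has $N(Z,Z)=0$, $N(Z,\Zb)=-\kappa^2$
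and
$$2N(T,Z)=at+\rho_1-\hat Zt,\qquad N(T,T)=t^2+\delta+2\kappa^2-\hat Tt.$$
It is a multiple of $g$ iff $N(T,Z)=0$ and $N(T,T)=2N(Z,\Zb)$. Now apply
Proposition~\ref{weyl}.
\end{proof}

For basic $t$, these equations are the form of the Einstein-Weyl condition
found in~\cite[section 3]{CP}. Suppose instead that
$$\Phi:=\dot t$$
is nowhere zero. Then $(\pi,t)$ identifies $M$ locally with an open subset of
$B\times\R$, and~\eqref{riccati} can be read as a formula for the horizontal
distribution:
$$\hat T=T+(t^2+\rho_0)\partial_t,\qquad\hat Z=Z+(at+\rho_1)\partial_t.$$
Since $\xi=\Phi\partial_t$, it follows that
\begin{equation}\label{theta}
\theta=\Phi^{-1}\bigl(dt-(t^2+\rho_0)\chi-t\alpha-\rho_1dw
-\bar\rho_1d\bar w\bigr).
\end{equation}
The curvature of this Riccati connection is given by
$$[\hat T,\hat Z]=-a\hat T+G_1\partial_t,\qquad
[\hat Z,\hat{\Zb}]=-i\kappa\hat T+\tfrac i2G_0\partial_t,$$
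where, on applying both sides to $t$, we find
\begin{align*}
G_0&=2\kappa(t^2+\rho_0)+2t\,T\kappa-2i(Z_1\bar\rho_1-\Zb_1\rho_1),\\
G_1&=(\phi-2\rho_1)t+T\rho_1-Z_2\rho_0.
\end{align*}
For any nonvanishing $\Phi$, the form~\eqref{theta} therefore has
\begin{equation}\label{nubeta}
\nu(T)=\frac{\hat T\Phi}\Phi-2t,\quad\nu(Z)=\frac{\hat Z\Phi}\Phi-a,\quad
\beta(T)=-\frac{G_0}\Phi,\quad\beta(Z)=\frac{iG_1}\Phi.
\end{equation}
The only condition left to impose is $\nu-\beta=\alpha+t\chi$, and we arrive
at the following.

\begin{prop}\label{linear}
The selfdual spaces with a conformal submersion to $B$, such that $\dot\omega$
is nowhere zero and $\chi$ defines a complex structure, are given locally by
$g+\theta^2$, where $\theta$ is~\eqref{theta} and $\Phi$ is any nonvanishing
real solution of
\begin{equation}\label{lin}
(\hat T-3t)\Phi=-G_0,\qquad(\hat Z-2a)\Phi=iG_1.
\end{equation}
\end{prop}

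\subsection*{Adapted metrics}

We shall need a second form of these equations. Call a compatible metric on
$B$ \emph{adapted} iff the congruence is geodesic for its Levi-Civita
connection. The metric $e^ug$ is adapted iff $Zu=2a$. When working with an
adapted metric we normalise with respect to it: the symbols
$g,\chi,T,\kappa,t,\Phi$ then stand for
$$e^ug,\quad e^{u/2}\chi,\quad e^{-u/2}T,\quad e^{-u/2}\kappa,\quad
e^{-u/2}t,\quad e^{-u}\Phi,$$
while $Z$ is unchanged. Thus $g=e^u|dw|^2+\chi^2$ and
$d\chi=2\kappa e^udx\wedge dy$. Setting
$$\lambda=-\tfrac12Tu,\qquad k=-e^{-u}(Z\Zb+\Zb Z)u,$$
we have $\omega=(t+\lambda)\chi$ and
\begin{equation}\label{S0}
[T,Z]=0,\qquad[Z,\Zb]=-i\kappa e^uT,\qquad T\kappa=2\lambda\kappa.
\end{equation}
The equations~\eqref{riccati} become
\begin{equation}\label{riccati2}
\hat Tt=t^2+\lambda t+4\kappa^2-k,\qquad\hat Zt=Z(\lambda+2i\kappa).
\end{equation}
A function $f$ on $B$ is called \emph{CR} iff $\Zb f=0$. By~\eqref{S0},
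\emph{a real CR function is locally constant wherever $\kappa\neq0$}.

Suppose that $\tau$ is a real function on $B$ such that
\begin{equation}\label{S1}
\tau-\lambda+2i\kappa\quad\text{is CR},
\end{equation}
and use $c=t-\tau$ as the fibre coordinate, with $T$ and $Z$ now acting at
fixed $c$. Then~\eqref{riccati2} says that $\hat Z=Z$ and
$\hat T=T+Q\partial_c$, where
\begin{equation}\label{Q}
Q=c^2+pc+q,\qquad p=2\tau+\lambda,\qquad
q=\tau^2+\lambda\tau-T\tau+4\kappa^2-k.
\end{equation}
Hence $\theta=\Phi^{-1}(dc-Q\chi)$, and in place of~\eqref{nubeta} we obtain
\begin{equation}\label{nubeta2}
\nu(T)=\frac{\hat T\Phi}\Phi-Q_c,\quad\nu(Z)=\frac{Z\Phi}\Phi,\quad
\beta(T)=-\frac{2\kappa Q}\Phi,\quad\beta(Z)=-\frac{iZQ}\Phi.
\end{equation}
Consequently~\eqref{lin} is equivalent to the two conditions
\begin{gather}
\Phi-iQ\quad\text{is CR for each $c$},\label{S2}\\
T\Phi+Q\Phi_c-(3c+3\tau+2\lambda)\Phi=-2\kappa Q.\label{S3}
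\end{gather}

\section{Four families of selfdual spaces}\label{fam}

Each construction in this section yields a selfdual space with a conformal
submersion and an invariant antiselfdual complex structure, such that
$\dot\omega$ is nowhere zero. It is understood that we restrict to the set
where $\Phi\neq0$.

\subsection*{Products of surfaces}

Let $\Sigma$ and $\Sigma'$ be surfaces with opposite constant curvatures, so
that $M=\Sigma\times\Sigma'$ is conformally flat. Let $z$ be a function on
$\Sigma'$ with $|dz|=1$. Then
$\mathrm{id}\times z\colon M\to\Sigma\times\R$ is a Riemannian submersion, and
the product complex structure is invariant. The metric of $\Sigma'$ is
$dz^2+\theta^2$ with $d\theta=t\,\theta\wedge dz$, where $t$ is, up to sign,
the geodesic curvature of the level curves of $z$. Hence $\omega=t\,dz$, and
we require that $t$ have nonzero derivative along these curves. We say that
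such a geometry is of \emph{product type}.

\subsection*{Homogeneous congruences}

Let $g_k$ be a surface metric of constant curvature $k$, and let
$g=g_k+\chi^2$, where $d\chi=2\kappa\vol_{g_k}$ and $\kappa$ is a nonzero
constant. This metric is adapted, with $\lambda=0$, and we may take $\tau=0$.
Then~\eqref{S2} says that $\Phi$ depends only on $t$, and the selfdual spaces
are
\begin{equation}\label{hom}
g_k+\chi^2+\Bigl(\frac{dt-Q\chi}\Phi\Bigr)^2,\qquad Q=t^2+4\kappa^2-k,\qquad
Q\Phi'-3t\Phi=-2\kappa Q.
\end{equation}
We say these are of \emph{homogeneous type}. We shall see that they are
conformal to scalar-flat K\"ahler metrics. These have cohomogeneity one and
are of a familiar kind (cf.~\cite{LeBrun1}), but the fibres of $\pi$ are
transverse to the orbits.

\begin{rem}
If $k<4\kappa^2$, then no Einstein-Weyl structure makes $\chi$ geodesic, even
locally. Indeed a basic solution of~\eqref{riccati2} would be CR, hence
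constant, hence a real root of $Q$. So the conclusion of the Jones and Tod
correspondence cannot be rescued here by some other choice of Weyl connection.
\end{rem}

\subsection*{Congruences of circles}

Here we use the metric $g=|dw|^2+\chi^2$. A \emph{circle} in a conformally
flat space is a curve which is an arc of a circle or line in flat coordinates.

\begin{prop}\label{circ}
A function $\Phi$ with $\Phi_{ttt}=0$ solves~\eqref{lin} if and only if $B$ is
conformally flat, the curves of the congruence are circles, and
\begin{equation}\label{Phicirc}
\Phi=\kappa t+T\kappa.
\end{equation}
\end{prop}
\begin{proof}
Write $\Phi=\Phi_2t^2+\Phi_1t+\Phi_0$. The coefficients of $t^3,t^2,t$ in the
first equation of~\eqref{lin} give in turn $\Phi_2=0$, $\Phi_1=\kappa$ and
$\Phi_0=T\kappa$. The coefficient of $t$ in the second equation is then
$Z_1\kappa=i(\phi-2\rho_1)$, that is,
\begin{equation}\label{c1}
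\phi=iZ_1\kappa.
\end{equation}
Given this, $\rho_1=\phi$, and by~\eqref{ids} the constant terms of the two
equations reduce to
\begin{equation}\label{c2}
T^2\kappa+\rho_0\kappa=0,\qquad Z_2(\rho_0-2iT\kappa)=0.
\end{equation}

To interpret these conditions, consider the Weyl connection $D=\nabla+\alpha$,
for which
$$D_TT=0,\qquad D_TZ=i\kappa Z,\qquad D_ZT=i\kappa Z+aT,\qquad D_ZZ=2aZ.$$
Its normalised Ricci tensor is
$$r=\Ric-\tfrac14\scal\,g-\nabla\alpha+\alpha\otimes\alpha
-\tfrac12|\alpha|^2g,$$
where $(\nabla\alpha)(X,Y)=(\nabla_X\alpha)(Y)$. By~\eqref{ricci},
\begin{gather*}
r(Z,Z)=0,\qquad r(Z,T)=iZ_1\kappa,\qquad r(T,Z)=iZ_1\kappa-\phi,\\
r(T,T)=\tfrac12(\kappa^2+\rho_0),\qquad
r(Z,\Zb)=\tfrac14(\kappa^2-\rho_0)-\tfrac i2T\kappa.
\end{gather*}
So~\eqref{c1} says that $r(T,Z)=0$.

Recall that in three dimensions the Cotton-York tensor
$$C(X,Y,V)=(D_Xr)(Y,V)-(D_Yr)(X,V)$$
does not depend on the Weyl connection, that it is symmetric and trace-free
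once the star operator is applied to $X\wedge Y$, and that it vanishes iff $B$
is conformally flat (see~\cite{Besse,CP2}). It is therefore determined by the
following components, which we compute using~\eqref{ids} and~\eqref{c1}:
\begin{align*}
C(T,Z,Z)&=0,\\
C(T,Z,T)&=T\phi-Z_2\bigl(r(T,T)\bigr)=-\tfrac12Z_2(\rho_0-2iT\kappa),\\
C(Z,\Zb,T)&=Z_1\bar\phi-\Zb_1\phi
+i\kappa\bigl(r(T,T)-r(Z,\Zb)-r(\Zb,Z)\bigr)\\
&=i(T^2\kappa+\rho_0\kappa).
\end{align*}
Thus, given~\eqref{c1}, the equations~\eqref{c2} hold iff $B$ is conformally
flat.

Finally, suppose that $g^0$ is a flat compatible metric and
$D=\nabla^0+\gamma$. Then
$r=-\nabla^0\gamma+\gamma\otimes\gamma-\frac12|\gamma|^2g^0$. A geodesic of
$D$ with $g^0$-unit tangent $X$ has Euclidean curvature vector
$n=\gamma^\sharp-\gamma(X)X$, and the normal part of $r(X,\cdot)$ is the
normal part of $-\nabla^0_Xn$. So~\eqref{c1} holds iff the curvature vector of
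each curve is parallel in the normal bundle, which characterises circles.
\end{proof}

When $\kappa\neq0$, the geometry given by~\eqref{theta} and~\eqref{Phicirc}
will be said to be of \emph{circle type}.

Shear-free congruences of circles are known to be described by holomorphic
data (cf.~\cite{Baird,Heller}), and we recall the local argument. View $S^3$
as the space of null lines $[v]$ in $\R^{4,1}$. An oriented circle has an
equation $\ip{v,\Gamma}=0$, where $\Gamma\in\C^5$ is unique up to scale,
$\ip{\Gamma,\Gamma}=0$ and $\ip{\Gamma,\overline\Gamma}>0$. For a congruence
of circles labelled by a complex parameter $w$, we have
$$\ip{dv,\Gamma}+\ip{v,\Gamma_w}dw+\ip{v,\Gamma_{\bar w}}d\bar w=0.$$
The first term is a nonzero null $1$-form annihilating $T$. So the congruence
is shear-free with holomorphic coordinate $w$ (for the appropriate
orientation) iff $\ip{v,\Gamma_{\bar w}}=0$ along each circle. This means that
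$\Gamma_{\bar w}$ lies in the span of $\Gamma$ and $\overline\Gamma$; being
orthogonal to $\Gamma$, it is then a multiple of $\Gamma$.

The congruences in question are therefore obtained by solving
$\ip{v,\Gamma(w)}=0$ for $w$, where $[\Gamma]$ is \emph{any holomorphic curve
in the quadric} and $\ip{v,\Gamma'(w)}\neq0$. Such curves depend on two
holomorphic functions of one variable.

The condition $\kappa\neq0$ is open, and it holds for the Hopf fibration. That
example is also the case $k=4$, $\kappa=1$, $\Phi=t$ of~\eqref{hom}. Putting
$t=\sinh\varrho$ and $\tilde\chi=\chi-dt/(1+t^2)$, we find
$$t^2g_M=d\varrho^2+\sinh^2\!\varrho\,
\bigl(g_4+\cosh^2\!\varrho\;\tilde\chi^2\bigr),$$
which is the complex hyperbolic metric.

\subsection*{Solutions of a Toda system}

Suppose that $g$ is adapted, that $\kappa=2s$ is nowhere zero, and that
$h=\tau+is$ satisfies
\begin{equation}\label{hsys}
\Zb h=0,\quad\lambda=-3\tau,\quad Th=-3(1+h^2),\quad k=\tau^2+13s^2-2s+1.
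\end{equation}

\begin{prop}
Under these assumptions~\eqref{S1}--\eqref{S3} hold with
\begin{equation}\label{Phitoda}
Q=c^2-\tau c+2s+2,\qquad\Phi=-\bigl(c^3+(s+3)c+2\tau\bigr).
\end{equation}
\end{prop}
\begin{proof}
The function in~\eqref{S1} is $4h$, and~\eqref{Q} gives the stated $Q$. Next,
$$\Phi-iQ=(ic-2)h-c^3-ic^2-3c-2i$$
is CR. For~\eqref{S3} we record a slightly more general identity, to be used
again later. If $Ts=-6\tau s$, $q_0$ is constant, $f$ is a function on $B$,
and
$$Q=c^2-\tau c+2s+2q_0,\qquad P=c^3+(s+3q_0)c+f,$$
then
\begin{multline}\label{cubic}
TP+QP_c-3(c-\tau)P-4sQ\\
=3(2q_0\tau-f)c+Tf+3\tau f+6(q_0^2-s^2).
\end{multline}
For $q_0=1$ and $f=2\tau$, the right hand side is twice the real part of
$Th+3(1+h^2)$. So $\Phi=-P$ solves~\eqref{S3}.
\end{proof}

The system~\eqref{hsys} reduces to two dimensions. On the $w$-plane, write
$\Delta=4\partial_w\partial_{\bar w}$, $\star dx=dy$ and $\star dy=-dx$.

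\begin{prop}\label{todaprop}
The solutions of~\eqref{hsys} with $s\neq0$ and $h\neq\pm i$ correspond
locally to the solutions of
\begin{equation}\label{toda}
\Delta u_+=4e^{u_-}-6e^{u_+},\qquad\Delta u_-=6e^{u_+}-8e^{u_-}
\end{equation}
with $u_+\neq u_-$. In coordinates $(w,\psi)$ on $B$, and with
$\zeta=e^{(u_--u_+)/2-i\psi}$, the correspondence is
\begin{equation}\label{todaB}
h=i\,\frac{1+\zeta}{1-\zeta},\qquad e^u=\tfrac14|1-\zeta|^2e^{u_+},\qquad
\chi=\tfrac16d\psi+\tfrac1{12}{\star d}(u_--u_+).
\end{equation}
\end{prop}
\begin{proof}
Given~\eqref{hsys}, put $u_\pm=u+\log|h\pm i|^2$. Since $Tu=6\tau$ and
$T\log(h\pm i)=-3(h\mp i)$, these are functions on the $w$-plane.
By~\eqref{S0}, a CR function $f$ satisfies $(Z\Zb+\Zb Z)f=2ise^uTf$. Applying
this to $\log(h\pm i)$ gives
\begin{equation}\label{lap}
-\tfrac12e^{-u}\Delta u_\pm=k-12s^2\pm12s.
\end{equation}
As $e^{u_\pm-u}=\tau^2+s^2+1\pm2s$, each equation in~\eqref{toda} is
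equivalent to the last equation in~\eqref{hsys}. Now let $\zeta=(h-i)/(h+i)$
and $\psi=-\arg\zeta$. Then $T\log\zeta=-6i$, so $(w,\psi)$ are coordinates.
The form $d\log\zeta+6i\chi$ is a multiple of $dw$ with real part
$\frac12d(u_--u_+)$. Its imaginary part is therefore
$\frac12{\star d}(u_--u_+)$, and~\eqref{todaB} follows.

Conversely, define $h,u,\chi$ by~\eqref{todaB}. Then
$e^{u_\pm}=|h\pm i|^2e^u$, and~\eqref{toda} gives
$$d\chi=(e^{u_+}-e^{u_-})\,dx\wedge dy=4se^udx\wedge dy.$$
So $e^u|dw|^2+\chi^2$ is adapted, with $\kappa=2s$. Since $d\log\zeta+6i\chi$
is a multiple of $dw$, the function $h$ is CR and $Th=-3(1+h^2)$. Then
$Tu_+=0$ gives $\lambda=-3\tau$, and~\eqref{lap} gives the value of $k$.
\end{proof}

We say that the resulting selfdual spaces
$$e^u|dw|^2+\chi^2+
\biggl(\frac{dc-(c^2-\tau c+2s+2)\chi}{c^3+(s+3)c+2\tau}\biggr)^2$$
are of \emph{Toda type}. After constants are added to $u_\pm$,
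equation~\eqref{toda} is the Toda system for the Cartan matrix $B_2=C_2$. It
should not be confused with the $\mathrm{SU}(\infty)$ Toda equation
of~\cite{LeBrun2}.

Such systems are classically solved by holomorphic curves (see~\cite{Doliwa}).
In our case, let $f(w)$ be holomorphic with $f'''\neq0$, and let
$F=(1,w,f',2f-wf')$. This is a Legendrian curve in $\C P^3$, of the kind used
by Bryant~\cite{Bryant} to construct superminimal surfaces in $S^4$. Since
$F''=f'''\,(0,0,1,-w)$, one finds $|F\wedge F'\wedge F''|=|f'''|\,|F|$. The
Pl\"ucker formulae
$$\tfrac14\Delta\log|F|^2=\frac{|F\wedge F'|^2}{|F|^4},\qquad
\tfrac14\Delta\log|F\wedge F'|^2
=\frac{|F|^2|F\wedge F'\wedge F''|^2}{|F\wedge F'|^4}$$
then show that~\eqref{toda} is solved by
$$e^{u_+}=\frac{4|F\wedge F'|^2}{3|F|^4},\qquad
e^{u_-}=\frac{|f'''|^2|F|^4}{|F\wedge F'|^4}.$$
Here $u_+\neq u_-$ at any point where the $3$-jet of $f$ is generic.

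\section{The classification}\label{cla}

Let $\Phi$ be a nonvanishing solution of~\eqref{lin}.
Proposition~\ref{circ} deals with the case $\Phi_{ttt}=0$. In the opposite
case the solution itself supplies an adapted metric.

\begin{prop}\label{adapt}
Near a point where $\Phi_{ttt}\neq0$, there is an adapted metric on $B$ and a
function $\tau$ satisfying~\eqref{S1}.
\end{prop}
\begin{proof}
Since $G_1$ is affine in $t$, differentiating the second equation
of~\eqref{lin} twice gives $\hat Z\Phi_{tt}=0$. The level sets
$\Phi_{tt}=\sigma$ are graphs $t=f_\sigma$ over $B$, and so
$Zf_\sigma=af_\sigma+\rho_1$. The function
$\mu=\partial f_\sigma/\partial\sigma$ is nowhere zero and satisfies
$Z\mu=a\mu$. Fix $\sigma$ and put $e^u=\mu^2$ and $\tau=e^{-u/2}f_\sigma$.
Then $Zu=2a$, and the equation for $f_\sigma$ becomes
$Z\tau=Z(\lambda+2i\kappa)$, which is~\eqref{S1}.
\end{proof}

We may therefore use~\eqref{S1}--\eqref{S3} on the product of a small ball in
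$B$ and an interval of values of $c$. Put $U=\Phi_{cc}$, so that $U_c\neq0$.
Differentiating~\eqref{S2} and~\eqref{S3} twice with respect to $c$ gives
\begin{equation}\label{U2}
ZU=0,\qquad TU+QU_c+(c+\tau)U+4\kappa=4\Phi_c.
\end{equation}
The next three propositions refer to this situation.

\begin{prop}\label{case1}
If $\kappa$ vanishes identically, the geometry is of product type.
\end{prop}
\begin{proof}
We can write $\chi=dz$, and then $Z=\partial_w$. By~\eqref{S1},
$Z\tau=Z\lambda$, so $Zp=3Z\lambda$, and~\eqref{S2} gives
$Z\Phi_c=-3iZ\lambda$. Applying $Z$ to~\eqref{U2}, we obtain
$$(3cU_c+U+12i)\,Z\lambda+U_c\,Zq=0.$$
If $Z\lambda\neq0$ at some point of $B$, then $3c+(U+12i)/U_c$ is constant on
the fibre over that point. Its imaginary part shows that $U_c$ is constant on
the fibre. Its real part then has derivative $4$, which is absurd.

Hence $Z\lambda=Z\tau=Zq=0$, and so $Z\Phi=0$ by~\eqref{S2}. It follows that
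$u=u_1(x,y)+u_2(z)$ and that $\theta$ involves only $z$ and $c$. Thus
$$e^{-u_2}g_M=e^{u_1}|dw|^2+e^{-u_2}(dz^2+\theta^2)$$
is a product of surfaces. Such a product is selfdual only if the two Gauss
curvatures sum to zero, so they are opposite constants. A primitive of
$e^{-u_2/2}dz$ is the required function on the second factor.
\end{proof}

Now assume that $\kappa$ is nowhere zero, so that real CR functions are
constant. Then $U$ depends only on $c$, and~\eqref{U2} and its derivatives
read
\begin{align}
QU'+(c+\tau)U+4\kappa&=4\Phi_c,\label{D2}\\
QU''+(3c+p+\tau)U'&=3U,\label{D3}\\
QU'''+(5c+2p+\tau)U''&=0.\label{D4}
\end{align}
Observe that \emph{if $p,q,\tau$ are constant, then the geometry is of
homogeneous type}. Indeed $\lambda=p-2\tau$ is then constant, so $\kappa$ is
constant by~\eqref{S1}. Hence $\lambda=0$ by~\eqref{S0}, and $k$ is constant
by~\eqref{Q}.

\begin{prop}\label{case2}
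If $\kappa$ and $U''$ are nowhere zero, the geometry is of homogeneous type.
\end{prop}
\begin{proof}
Suppose that $(Xp,Xq,X\tau)\neq0$ for some tangent vector $X$ to $B$.
By~\eqref{D3},
$$(c\,Xp+Xq)U''+(Xp+X\tau)U'=0.$$
Here $Xp+X\tau\neq0$, since otherwise all three derivatives would vanish. So
$U'/U''$ is an affine function of $c$. It is not constant, because
$U'''/U''$ would then be a nonzero constant, and the coefficient of $c^2$
in~\eqref{D4} forbids this. After adding a constant to $\tau$, we may
therefore assume that $U'=A|c|^n$, with $A$ and $n$ nonzero constants.

Equation~\eqref{D4} becomes $(n-1)Q+c(5c+2p+\tau)=0$, whence
$$n=-4,\qquad q=0,\qquad\tau=3p,\qquad\lambda=-5p.$$
Now~\eqref{D3} gives $U=-\frac13Ac^{-3}$, and~\eqref{D2} gives
$\Phi_c=\kappa+\frac16Ac^{-2}$. The derivative of~\eqref{S2} with respect to
$c$ then shows that $p+i\kappa$ is CR. But $8p+2i\kappa$ is CR by~\eqref{S1}.
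Hence $p$ is CR, so $p,q,\tau$ are constant, contrary to our supposition.
\end{proof}

\begin{prop}\label{case3}
Suppose that $\kappa$ is nowhere zero and $U''=0$. Then either the geometry is
of homogeneous type, or~\eqref{hsys} and~\eqref{Phitoda} hold with $h$
nonconstant, for suitable choices of $\tau$, the adapted metric and the
orientation of $B$.
\end{prop}
\begin{proof}
Multiplying $g$ by $\ell^2$, for a constant $\ell>0$, multiplies the constant
$U'$ by $\ell$. Reversing the orientation of $B$, while keeping $J$ and the
orientation of $M$, changes the signs of $\xi$, $\chi$ and $c$. It fixes
$\Phi$, and so changes the sign of $U'$. Adding a constant to $\tau$
translates $c$. We may thus assume that $U=-6c$.

Equation~\eqref{D3} gives $p=-\tau$, so that $\lambda=-3\tau$. Put
$\kappa=2s$. Then $h=\tau+is$ is CR by~\eqref{S1}, and $Ts=-6\tau s$
by~\eqref{S0}. From~\eqref{D2} we get $\Phi_c=-3c^2-\frac32q+2s$. The value of
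$\Phi_c-iQ_c-ih$ at $c=0$ is $3s-\frac32q$, which is real and CR. So
$q=2s+2q_0$ for a constant $q_0$, and
$$-\Phi=c^3+(s+3q_0)c+f$$
for some function $f$ on $B$. By~\eqref{cubic}, equation~\eqref{S3} is
equivalent to
$$f=2q_0\tau,\qquad Tf+3\tau f+6(q_0^2-s^2)=0.$$
The value of $\Phi-iQ+2h$ at $c=0$ is now $2(1-q_0)\tau-2iq_0$. This is CR, so
$(1-q_0)\tau$ is constant.

If $\tau$ is constant, then so are $s$, $p$ and $q$, and the geometry is of
homogeneous type. Otherwise $q_0=1$, which gives~\eqref{Phitoda} and
$T\tau=-3(1+\tau^2-s^2)$. Together with $Ts=-6\tau s$, this says that
$Th=-3(1+h^2)$. The value of $k$ is read off from~\eqref{Q}.
\end{proof}

We can now assemble the cases.

\begin{thm}\label{main}
Let $M$ be a selfdual $4$-manifold with a conformal submersion
$\pi\colon M\to B$ and an invariant antiselfdual complex structure $J$. Then
each point of a dense open subset of $M$ has a neighbourhood on which one of
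the following holds.
\begin{enumerate}
\item The submersion is selfdual, $D^B$ is Einstein-Weyl, and $J\xi$ is a
shear-free geodesic congruence for $D^B$.
\item For a suitable orientation of $B$, the triple $(M,\pi,J)$ is of product,
homogeneous, circle or Toda type.
\end{enumerate}
Conversely, every geometry of one of these four types is selfdual and has an
invariant antiselfdual complex structure, and its submersion is nowhere
selfdual.
\end{thm}
\begin{proof}
It suffices to find such a neighbourhood inside any nonempty open set. If
$\dot\omega$ vanishes on the set, then (i) holds by Proposition~\ref{weyl} and
Theorem~\ref{corr}. Otherwise, shrink the set so that
Proposition~\ref{linear} applies, and so that each of $\kappa$, $\Phi_{ttt}$
and $\Phi_{tttt}$ vanishes either identically or nowhere.

If $\Phi_{ttt}=0$, Proposition~\ref{circ} gives circle type, since
$\kappa=0$ would imply $\Phi=0$. If $\Phi_{ttt}\neq0$, apply
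Proposition~\ref{adapt} and then one of Propositions~\ref{case1},
\ref{case2} and~\ref{case3}. In the last alternative of
Proposition~\ref{case3}, we may shrink further so that $h\neq\pm i$, and
Proposition~\ref{todaprop} gives Toda type. The converse was proved in
section~\ref{fam}.
\end{proof}

\section{Compact fibres and scalar-flat K\"ahler metrics}

We first check that the three twisting families are curved.

\begin{prop}
A geometry of homogeneous, circle or Toda type is not conformally flat on any
open set.
\end{prop}
\begin{proof}
Since $E(\omega)=0$, Proposition~\ref{weyl} shows that $W^+$ vanishes iff
$$S=\sym_0(-\nabla\beta+2\omega\otimes\beta+2\beta\otimes\beta)$$
does. Write $S_0=\sym_0(\chi\otimes\chi)$.

For homogeneous type, $\beta=b\chi$ with $b=-2\kappa Q/\Phi$, and~\eqref{hom}
gives $Qb'=-b(t+b)$. As $\nabla\chi$ is skew, $S=3b(t+b)S_0$. If this vanished
on an interval, $b$ would be constant there, hence zero, which it is not.

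For the other two types $S$ is rational in the fibre coordinate, so it is
enough to examine it at infinity. For circle type,~\eqref{nubeta} gives
$\beta=-2t\chi+O(1)$. Hence $\nabla\beta=-2t^2\chi\otimes\chi+O(t)$ and
$S=6t^2S_0+O(t)$. For Toda type,~\eqref{nubeta2} gives
$\beta=4sc^{-1}\chi+O(c^{-2})$. Hence
$\nabla\beta=-4s\,\chi\otimes\chi+O(c^{-1})$ and $S=12sS_0+O(c^{-1})$.
\end{proof}

Although the classification is local, it has a global consequence: in the
twisting families a fibre can never close up.

\begin{thm}
Let $M$ be a connected selfdual $4$-manifold which is not conformally flat,
and let $\pi\colon M\to B$ be a conformal submersion with compact connected
fibres. If there is one invariant antiselfdual complex structure, then $\pi$
is selfdual. Hence $B$ is Einstein-Weyl, and every shear-free geodesic
congruence on an open subset of $B$ defines a complex structure on its
preimage.
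\end{thm}
\begin{proof}
Suppose that the open set $M'$ where $\dot\omega\neq0$ is nonempty. A selfdual
conformal structure is real analytic, by the twistor
construction~\cite{AHS}, so no open subset of $M$ is conformally flat. By
Theorem~\ref{main}, $M'$ therefore contains a point $m$ with $\kappa\neq0$ at
$\pi(m)$.

The function $t$ is defined on the whole fibre through $m$, and it has a
critical point there. So the component of $m$ in the intersection of $M'$ with
this fibre is an open arc $I$ of finite length. The function $t$ maps $I$ onto
a bounded interval $(t_1,t_2)$, and $\Phi\to0$ at the ends. The length of $I$
is $\int dt/|\Phi|$, so we shall have a contradiction once we know that
$\Phi=O(t_2-t)$.

This is clear if $\Phi$ is polynomial in $t$ along $I$. If it is not, then
$\Phi_{ttt}$ and $\Phi_{tttt}$ are both nonzero at some point of $I$. By
Proposition~\ref{case2}, there is then an adapted metric near $\pi(m)$ with
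$\lambda=0$ and with $\kappa,k$ constant. We normalise with respect to this
metric, which rescales $t$ and $\Phi$ by constants along $I$.
Equations~\eqref{S2} and~\eqref{S3}, with $\tau=0$, hold near every point of
$I$, so the differential equation in~\eqref{hom} holds on all of $(t_1,t_2)$.

If $Q(t_2)\neq0$, then $\Phi$ extends smoothly across $t_2$. If $t_2$ is a
simple root of $Q$, we integrate
$(|Q|^{-3/2}\Phi)'=-2\kappa|Q|^{-3/2}$ to get
$|Q|^{-3/2}\Phi=O\bigl((t_2-t)^{-1/2}\bigr)$. If it is a double root, then
$t_2=0$ and $\Phi=\kappa t+At^3$ with $A$ constant. In each case
$\Phi=O(t_2-t)$.
\end{proof}

Conformally flat spaces have to be excluded here. For a counterexample, take
the product construction with $\Sigma=\R^2$, with $\Sigma'$ the exterior of a
noncircular ellipse, and with $z$ the distance to the ellipse.

Finally, recall that a K\"ahler metric with antiselfdual K\"ahler form is
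selfdual iff it is scalar-flat (see~\cite[section 2]{CP}). So the scalar-flat
K\"ahler surfaces in our list are those for which the form $\vartheta$
of~\eqref{lee} is closed.

\begin{thm}
Geometries of product or homogeneous type are locally conformal to metrics
which are scalar-flat K\"ahler for $J$, and those of Toda type never are. A
geometry of circle type has this property iff the circles are locally the
geodesics of a compatible metric of constant curvature on $B$.
\end{thm}
\begin{proof}
The product case is clear. With an adapted metric, \eqref{lee} becomes
$\vartheta=\lambda\chi+\frac12\beta-\kappa\theta$. For homogeneous type this
is $-\kappa\,dt/\Phi(t)$, which is closed. For Toda type,~\eqref{nubeta2}
gives $\vartheta(T)=\lambda$ and $\vartheta(\partial_c)=-2s/\Phi$. Hence
$d\vartheta(T,\partial_c)$ is a rational function of $c$ with leading term
$-12\tau s\,c^{-3}$, and $\tau$ vanishes on no open set by~\eqref{todaB}.

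For circle type, write $\Phi=\kappa(t-t_0)$ with $t_0=-T\kappa/\kappa$. Here
$\rho_1=\phi$, $G_0=2\kappa(t^2+\rho_0)+2T\Phi$ and $iG_1=(\hat Z-2a)\Phi$.
Substituting~\eqref{theta} and~\eqref{nubeta} into~\eqref{lee} gives
$$\tfrac23\bigl(\vartheta+d\log|\Phi|\bigr)=d\log|\kappa|+\alpha+t_0\chi
+2\operatorname{Re}\frac{(\phi-Z_1t_0)\,dw}{t-t_0}.$$
So $\vartheta$ is closed iff $\phi=Z_1t_0$ and $\alpha+t_0\chi$ is closed.

The Weyl connections making the congruence geodesic are $\nabla+\alpha+f\chi$,
with $f$ a function on $B$, and
$$d(\alpha+f\chi)(T,Z)=\phi-Z_1f,\qquad
d(\alpha+f\chi)(Z,\Zb)=i\kappa(f-t_0).$$
Therefore $\vartheta$ is closed iff one of these connections is locally the
Levi-Civita connection of a compatible metric, and in that case $f=t_0$. We
then have $Zt_0=at_0+\rho_1$, and also $Tt_0=t_0^2+\rho_0$ by~\eqref{c2}. So
$t_0$ is a basic solution of~\eqref{riccati}. The metric is thus Einstein, and
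hence has constant curvature.
\end{proof}

\end{document}
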